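# Sun's Apéry-like series for β(4) and ζ(3) in every weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlton, Gangl, Lai, Xu and Zhao proved two conjectures of Z.-W. Sun on Apéry-like series of weights 3 and 4. We show that each identity is the first coefficient of a generating function that has a closed form. The weight 3 identity extends with two free parameters and the weight 4 identity with one. This gives explicit identities in all odd weights ≥ 3 and all even weights ≥ 4, involving only π and single zeta and Dirichlet $L$-values. The proofs need no computer algebra.

## 1. Introduction

Throughout, $n\ge0$, $m=2n+1$, and $j$ denotes a positive **odd** integer. Put
$$A_n=\frac1{16^n}\binom{2n}n,\qquad H_m=\sum_{l=1}^m\frac1l,\qquad \chi(j)=(-1)^{(j-1)/2},\qquad \beta(s)=\sum_j\frac{\chi(j)}{j^s}.$$
The main theorem of Charlton, Gangl, Lai, Xu and Zhao [4] consists of two identities conjectured by Sun [11]:
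$$\sum_n A_n\,\frac{9H_m+32/m}{m^3}=40\beta(4)+\frac5{12}\pi\zeta(3),\tag{1}$$
$$\sum_n(-1)^nA_n\,\frac{5H_m+12/m}{m^2}=14\zeta(3).\tag{2}$$
Their proof uses functional equations specific to polylogarithms of weights 3 and 4.

### Previously known results

- Campbell [3] proved Sun's companion identity
$$\sum_nA_n\,\frac{3H_m+4/m}{m}=8\beta(2).\tag{3}$$
- Zhou [12] expresses series of this kind through multiple polylogarithms. He evaluates the two parts of (2) separately as cyclotomic multiple zeta values of level 5.
- Au [1, Example IV] obtains (2) from the Taylor coefficients of a four-parameter Wilf–Zeilberger transformation. The higher coefficients are level 2 multiple zeta values, which are reduced by computer one at a time. A five-parameter transformation is due to Chu and Zhang [5, Theorem 9].
- Without the harmonic number, closed-form generating functions were found by Leshchiner [7] and Shalev [10]. For Apéry's own series there is Cohen's two-parameter identity, proved by Rivoal [9] and Bradley [2].

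I know of no extension of (1) to all weights, and of no two-parameter closed form extending (2) or (3). Theorems 1 and 2 provide these.

### New results

For $|x|<1$ define
$$Z(x)=\sum_{k\ge1}\zeta(2k+1)x^{2k}=\sum_{l\ge1}\frac{x^2}{l(l^2-x^2)},\qquad B(x)=\sum_{k\ge1}\beta(2k)x^{2k-1}=\sum_j\frac{\chi(j)\,x}{j^2-x^2},$$
$$\Lambda(x)=\sum_{k\ge1}(1-2^{-2k-1})\zeta(2k+1)x^{2k}=\sum_j\frac{x^2}{j(j^2-x^2)}.$$
Let $\Lambda_n(x)$ be the last sum restricted to $j<m$. Put
$$w_n^-=A_n\prod_{j<m}\frac{(j^2-(a+b)^2)(j^2-(a-b)^2)}{(j^2-a^2)(j^2-b^2)},\qquad w_n^+=w_n^-\prod_{j<m}\Big(1-\frac{b^2}{j^2}\Big),$$
$$\mathcal H_n^+=H_m+4\Lambda_n(a)-2\Lambda_n(a+b)-2\Lambda_n(a-b),\qquad \mathcal H_n^-=\mathcal H_n^++2\Lambda_n(b),$$
$$\Theta=2\Lambda(a)-\Lambda(a+b)-\Lambda(a-b)-\tfrac12Z(b/2).$$

**Theorem 1.** For complex $a,b$ with $|a|+|b|<1$,
$$\begin{aligned}&\sum_n\frac{(-1)^nw_n^-}{(m^2-a^2)(m^2-b^2)}\Big[(5m^2-a^2-b^2)\Big(\mathcal H_n^-+\frac{4m}{m^2-a^2}+\frac{2m}{m^2-b^2}\Big)-\frac{18m^2-2a^2}{m}\Big]\\&\qquad=\frac4{ab}\Big[\Lambda(a+b)-\Lambda(a-b)+\tan\frac{\pi a}2\tan\frac{\pi b}2\,\big(\Theta+\Lambda(b)\big)\Big]\end{aligned}\tag{4}$$
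and
$$\begin{aligned}&\sum_n\frac{w_n^+}{m(m^2-a^2)}\Big[(3m^2+a^2-b^2)\Big(\mathcal H_n^++\frac{4m}{m^2-a^2}\Big)-8m\Big]\\&\qquad=\frac4b\Big[B(a+b)-B(a-b)+\frac{\sin(\pi b/2)}{\cos(\pi a/2)}\,\Theta\Big].\end{aligned}\tag{5}$$
The singularities at $a=0$ and $b=0$ are removable.

At $a=b=0$ these formulas are exactly (2) and (3).

For the extension of (1), put
$$c_n(x)=A_n\prod_{j<m}\Big(1-\frac{x^2}{j^2}\Big),\qquad L(s)=\sum_{l\ge1}\Big(\frac l3\Big)l^{-s},$$
and use the classical values
$$\tilde S_k=\sum_{l\ge1}\frac{\sin(2l\pi/3)}{l^{2k+2}}=\frac{\sqrt3}2L(2k+2),\qquad S_k=\sum_{l\ge1}\frac{\sin(l\pi/3)}{l^{2k+2}}=(1+2^{-2k-1})\tilde S_k,$$
$$C_k=\sum_{l\ge1}\frac{\cos(l\pi/3)}{l^{2k+1}}=\tfrac12(1-4^{-k})(1-9^{-k})\zeta(2k+1)\qquad(k\ge1).$$

**Theorem 2.** For $|x|<1$, with $\mathbf c=\cos(\pi x/6)$ and $\mathbf s=\sin(\pi x/6)/x$,
$$\begin{aligned}\sum_n\frac{x^2c_n(x)H_m}{m(m^2-x^2)}=\sum_{k\ge1}x^{2k}\Big[&\Big(4k+\frac{1-9^{-k}}2\Big)\beta(2k+2)+\mathbf c\,\Big(\tfrac32\tilde S_k-(3k+1)S_k\Big)\\&+\mathbf s\,\Big(\tfrac34(1+9^{-k})\zeta(2k+1)-(3k-\tfrac12)C_k\Big)-\frac{\pi\zeta(2k+1)}{4\cos(\pi x/2)}\Big]\end{aligned}\tag{6}$$
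and
$$\sum_n\frac{x^2c_n(x)}{m^2(m^2-x^2)}=\sum_{k\ge1}x^{2k}\Big[\mathbf c\,(1-4^{-k})S_k+\mathbf s\,(1+2\cdot4^{-k})C_k\Big].\tag{7}$$

### Consequences

Let $e_r(n)$ be the $r$-th elementary symmetric function of the numbers $j^{-2}$ with $j<m$. Let $o_r(n)=\sum_{j<m}j^{-r}$.

**Identity (1) in every even weight.** For each $k\ge0$, the coefficient of $x^{2k+2}$ in $9\cdot(6)+32\cdot(7)$ evaluates
$$\sum_nA_n\Big(9H_m+\frac{32}m\Big)\sum_{r=0}^k\frac{(-1)^re_r(n)}{m^{2k-2r+3}}.$$
For $k=0$ the value is
$$40\beta(4)+\big(\tfrac{27}2\tilde S_1-12S_1\big)+\big(\tfrac83-\tfrac94\big)\pi\zeta(3).$$
Since $S_1=\frac98\tilde S_1$, the middle term vanishes and we recover (1). For $k=1$ we obtain
$$\sum_nA_n\frac{9H_m+32/m}{m^3}\Big(\frac1{m^2}-o_2(n)\Big)=\frac{688}9\beta(6)-\frac{657\sqrt3}{64}L(6)-\frac{155}{72}\pi\zeta(5)-\frac{761}{2592}\pi^3\zeta(3).$$

**Identity (2) in every odd weight.** The coefficient of $a^{2r}b^{2s}$ in (4) is an explicit identity of weight $2r+2s+3$. The line $b=0$ gives
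$$\sum_n(-1)^nA_n\sum_{r=0}^k(-1)^{k-r}e_{k-r}(n)\frac{(4+\delta_{r0})H_m+(16r+12)/m}{m^{2r+2}}=16(k+1)(1-2^{-2k-3})\zeta(2k+3).$$
The cases $b=0$ of (4) and (5) can also be extracted from the transformations in [1, 5], by specializing them so that one side has a rational summand. The new content of Theorem 1 is the closed form for general $b$. For example, taking $b=ia$ and the coefficient of $a^4$ gives
$$\sum_n\frac{(-1)^nA_n}{m^2}\Big[\Big(5o_4(n)+\frac1{m^4}\Big)\Big(5H_m+\frac{12}m\Big)+110\,o_5(n)+\frac{30}{m^5}\Big]=\frac{85}8\pi^2\zeta(5)-\frac{127}2\zeta(7).$$

### Method

As in [1], harmonic numbers arise by differentiating a series acceleration formula in a parameter. We differentiate at a point where the slowly convergent series has a pole. The left sides of (4) and (5) then become finite parts of divergent sums, and Parseval-type formulas turn these into elementary integrals. Theorem 2 follows from (5) and four trigonometric evaluations.

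We write $\Gamma(x\pm y)=\Gamma(x+y)\Gamma(x-y)$. We use three classical formulas [6, §15.4(i) and (5.12.5)], the first two for $0\le t<\pi/2$:
$$\frac{\cos xt}{\cos t}=\sum_nc_n(x)(2\sin t)^{2n},\qquad \frac{\sin 2vt}{v\cos t}=\sum_{k\ge0}\frac{(1+v)_k(1-v)_k}{(2k+1)!}(2\sin t)^{2k+1},\tag{8}$$
$$\int_0^{\pi/2}(2\cos t)^{2k+1}\cos 2ut\,dt=\frac{\pi\,(2k+1)!}{2\,\Gamma(k+\frac32\pm u)}.\tag{9}$$

## 2. Two acceleration formulas

Let $u,v,g\in[0,\frac1{10}]$ and $N>\frac12$. Put
$$\mu(N)=(N^2-(u+v)^2)(N^2-(u-v)^2),\qquad \tau_k(N)=\frac{\prod_{\nu=1}^kE(g+\nu)}{\prod_{\nu=0}^kD(N+g+\nu)}.$$
We treat two cases in parallel.

**Case +.** Take $D(z)=z^2-u^2$ and $E(z)=z^2-v^2$, and put
$$f(N)=\sum_{k\ge0}\tau_k(N),\qquad M(N)=\mu(N),\qquad Q_N(X)=2NX+N^2+u^2-v^2.$$

**Case −.** Take
$$D(z)=((z+g)^2-u^2)((z-g)^2-v^2)=z^4+pz^2+qz+r,\qquad E(z)=D(-z),$$
so that $p=-2g^2-u^2-v^2$, $q=2g(u^2-v^2)$ and $r=(g^2-u^2)(g^2-v^2)$. Put
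$$f(N)=\sum_{k\ge0}(2k+2g+N+1)\tau_k(N),\qquad M(N)=-(N^2-4g^2)\mu(N),$$
$$Q_N(X)=2NX^2+2N^2X+N^3+pN-q.$$

We have $\tau_k(N)=O(k^{-2N})$ in case + and $\tau_k(N)=O(k^{-4N})$ in case −, so $f(N)$ converges. The next lemma is a form of the transformations in [1, 5]. We include a direct proof.

**Lemma 3.** In both cases,
$$(2N-1)f(N)=\sum_{n\ge0}\frac1{(2N)_{2n+1}}\,\frac{Q_{N+n}(N+n+g)}{D(N+n+g)}\prod_{\nu=0}^{n-1}\frac{M(N+\nu)}{D(N+\nu+g)}.\tag{10}$$

*Proof.* Fix $k$, and put $X=N+g+k+1$, $Y=N-X$ and $G_k=\tau_k(N)Q_N(N+g+k)$. Then
$$G_k-G_{k+1}=\tau_k(N)\Big(Q_N(X-1)-\frac{Q_N(X)E(-Y)}{D(X)}\Big),\qquad \frac{\tau_k(N)}{D(X)}=\frac{\tau_k(N+1)}{D(N+g)}.$$

In case +, put $Q^*=2NY+N^2-u^2+v^2$. Expanding with $X+Y=N$ gives
$$Q_N(X-1)=2N(2N-1)-Q^*,\qquad Q^*D(X)+Q_N(X)E(-Y)=M(N).$$

In case −, the corresponding identities are
$$Q_N(X-1)=2N(2N-1)(X-Y-1)+Q_N(Y),$$
$$Q_N(Y)D(X)-Q_N(X)D(Y)=-M(N)(X-Y),$$
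where $X-Y-1=2k+2g+N+1$. The first is immediate. For the second, put $\sigma=XY$. The quotients $(Y^dD(X)-X^dD(Y))/(X-Y)$ for $d=2,1,0$ are
$$N\sigma^2-q\sigma-rN,\qquad \sigma(N^2-\sigma)+p\sigma-r,\qquad N^3-2N\sigma+pN+q.$$
Multiply them by $2N$, $2N^2$ and $N^3+pN-q$ respectively, and add. The result is
$$(N^3+pN)^2-q^2-4rN^2=(N^2-4g^2)\mu(N),$$
as required.

In both cases $G_k\to0$. Summing over $k$ therefore gives
$$2N(2N-1)f(N)=\frac{Q_N(N+g)+M(N)f(N+1)}{D(N+g)}.$$
Iterating this recurrence gives (10), provided the remainder tends to zero. It does, because
$$\frac{M(N)}{2N(2N+1)D(N+g)}\to\pm\frac14\qquad(N\to\infty),$$
while $f(N+n)=O(n)$ since $\tau_k(N)$ is positive and decreasing in $N$. ∎

## 3. Proof of Theorem 1

Both sides of (4) and (5) are holomorphic for $|a|+|b|<1$. We may therefore assume $a=2u$ and $b=2v$ with $0<u,v\le\frac1{10}$. Write $\mathcal S_-$ and $\mathcal S_+$ for the left sides of (4) and (5).

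In Lemma 3 take $N=\frac12+h$, with $g=h$ in case + and $g=h/2$ in case −. Denote the resulting right side of (10) by $\Phi_\pm(h)$. This series converges geometrically and uniformly for complex $h$ near $0$, so it may be differentiated termwise.

### 3.1. The fast side

At $N=j/2+h$, the value $D(N+g)$ is $(j/2+2h)^2-u^2$ in case +. In case − it has the additional factor $(j/2+h)^2-v^2$.

At $h=0$ the logarithmic derivative of $(1+2h)_m$ is $2H_m$, and that of $(j/2+\kappa h)^2-x^2/4$ is
$$\frac{4\kappa j}{j^2-x^2}=4\kappa\Big(\frac1j+\frac{x^2}{j(j^2-x^2)}\Big).$$
The terms $1/j$ cancel in the quotients $M/D$. Since $\frac1{m!}\prod_{j<m}(j/2)^2=A_n/m$, we get
$$\frac1{(1+2h)_m}\prod_{j<m}\frac{M(j/2+h)}{D(j/2+h+g)}=\frac{(\pm1)^nw_n^\pm}{m}\big(1-2\mathcal H_n^\pm h+O(h^2)\big).$$
Also, at $N=m/2+h$,
$$Q_N(N+g)=\begin{cases}\frac14(3m^2+a^2-b^2)+4mh+O(h^2)&\text{in case }+,\\[2pt] \frac m8(5m^2-a^2-b^2)+\frac14(18m^2-2a^2)h+O(h^2)&\text{in case }-.\end{cases}$$
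Multiplying these expansions and dividing by $D(m/2+h+g)$ gives
$$\mathcal S_+=-\tfrac12\Phi_+'(0),\qquad \mathcal S_-=-\tfrac14\Phi_-'(0).\tag{11}$$

### 3.2. The slow side

For small $h>0$, Lemma 3 gives
$$\Phi_+(h)=2h\,\Omega_+(h)\sum_{k\ge0}\frac{\Gamma(k+1+h\pm v)}{\Gamma(k+\frac32+2h\pm u)},$$
$$\Phi_-(h)=4h\,\Omega_-(h)\sum_{k\ge0}\big(k+\tfrac34+h\big)\frac{\Gamma(k+1\pm u)\,\Gamma(k+1+h\pm v)}{\Gamma(k+\frac32+2h\pm u)\,\Gamma(k+\frac32+h\pm v)},$$
where
$$\Omega_+(h)=\frac{\Gamma(\frac12+2h\pm u)}{\Gamma(1+h\pm v)},\qquad \Omega_-(h)=\Omega_+(h)\,\frac{\Gamma(\frac12+h\pm v)}{\Gamma(1\pm u)}.$$

Put $\epsilon=2$ in case + and $\epsilon=4$ in case −. By Stirling's formula the summands are $(k+\frac34)^{-1-\epsilon h}+O((k+1)^{-2})$, uniformly for small $h\ge0$. With $\psi=\Gamma'/\Gamma$, we have
$$\sum_{k\ge0}(k+\tfrac34)^{-1-s}=\frac1s-\psi(\tfrac34)+O(s).$$
Dominated convergence now gives
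$$\Phi_\pm(h)=\Omega_\pm(h)\Big(1+\epsilon h\big(\Sigma_\pm-\psi(\tfrac34)\big)+o(h)\Big)\qquad(h\to0^+).$$
Here, with $\rho_k(u)=\Gamma(k+1\pm u)/\Gamma(k+\frac32\pm u)$,
$$\Sigma_+=\sum_{k\ge0}\Big(\frac{\Gamma(k+1\pm v)}{\Gamma(k+\frac32\pm u)}-\frac1{k+\frac34}\Big),\qquad \Sigma_-=\sum_{k\ge0}\Big((k+\tfrac34)\rho_k(u)\rho_k(v)-\frac1{k+\frac34}\Big).$$

The partial fraction expansion of $\psi$ gives
$$\psi(\tfrac12+u)+\psi(\tfrac12-u)=2\psi(\tfrac12)-4\Lambda(2u),\qquad \psi(1+v)+\psi(1-v)=2\psi(1)-2Z(v).$$
Also $\psi(\frac12)=\psi(1)-2\log2$ and $\psi(\frac34)=\psi(1)+\frac\pi2-3\log2$. Using these and the reflection formula for $\Gamma$ in (11), we find
$$\mathcal S_+=\frac{\sin\pi v}{v\cos\pi u}\Big[\frac\pi2+\log2-\Sigma_++4\Lambda(a)-Z(b/2)\Big],\tag{12}$$
$$\mathcal S_-=\frac{\tan\pi u\tan\pi v}{uv}\Big[\frac\pi2-\Sigma_-+2\Lambda(a)+\Lambda(b)-\tfrac12Z(b/2)\Big].\tag{13}$$

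### 3.3. The finite parts

For smooth $F$ put
$$J[F]=\int_0^{\pi/2}\frac{F(\pi/2)-F(t)}{\cos t}\,dt.$$

**Lemma 4.** For real $\eta$ and $-1<x<1$,
$$J[\sin(xt+\eta)]=2B(x)\cos\eta-2\Lambda(x)\sin(\pi x/2+\eta).$$

*Proof.* For $F(t)=\sin(xt+\eta)$ and odd $j$, direct integration gives
$$\int_0^{\pi/2}\big(F(\pi/2)-F(t)\big)\cos jt\,dt=\frac{x\cos\eta}{j^2-x^2}-\chi(j)F(\pi/2)\frac{x^2}{j(j^2-x^2)}.$$
Multiply by $2\chi(j)y^j$, where $0<y<1$, and sum over $j$. The kernel
$$2\sum_j\chi(j)y^j\cos jt=\frac{2y(1+y^2)\cos t}{(1-y^2)^2+4y^2\cos^2t}$$
tends to $1/\cos t$ as $y\to1^-$, and is uniformly $O(1/\cos t)$ for $y\ge\frac12$. Dominated convergence finishes the proof. ∎

For $0<u\le\frac14$ let $s_u(t)=\sin(2ut)/\sin\pi u$, so that $s_u(\pi/2)=1$. We use $u=\frac14$ as a reference value, because
$$\rho_k(\tfrac14)=\frac1{k+\frac34}.$$

**Evaluation of $\Sigma_+$.** Put
$$\gamma_k(v)=\Gamma(k+1\pm v),\qquad \alpha_k(u)=\frac1{\Gamma(k+\frac32\pm u)},$$
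$$p_k(t)=\frac{(2\sin t)^{2k+1}}{\pi(2k+1)!},\qquad d_u(t)=2\cos(\pi u-2ut).$$
Formulas (8) and (9) say that
$$\sum_k\gamma_k(v)p_k(t)=\frac{s_v(t)}{\cos t},\qquad \int_0^{\pi/2}p_k(t)d_u(t)\,dt=\alpha_k(u).$$
Write the summand of $\Sigma_+$ as
$$\big(\gamma_k(v)-\gamma_k(\tfrac14)\big)\alpha_k(u)+\gamma_k(\tfrac14)\big(\alpha_k(u)-\alpha_k(\tfrac14)\big).$$
We have $\gamma_k(v)\le\gamma_k(\frac14)$ by log-convexity of $\Gamma$, and $d_u\ge d_{1/4}>0$ on $[0,\pi/2]$. Hence Tonelli's theorem applies to each of the two parts. Both resulting integrands are bounded, and adding them gives
$$\Sigma_+=\int_0^{\pi/2}\frac{s_vd_u-s_{1/4}d_{1/4}}{\cos t}\,dt=J[s_{1/4}d_{1/4}]-J[s_vd_u].$$

Now $s_{1/4}d_{1/4}=1+\sin t-\cos t$, so the first term is $\frac\pi2+\log2$. Also
$$s_vd_u=\frac{\sin((b-a)t+\pi u)+\sin((a+b)t-\pi u)}{\sin\pi v}.$$
By Lemma 4,
$$\frac\pi2+\log2-\Sigma_+=\frac{2\cos\pi u}{\sin\pi v}\big(B(a+b)-B(a-b)\big)-2\Lambda(a+b)-2\Lambda(a-b).$$
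Substituting this in (12) proves (5).

**Evaluation of $\Sigma_-$.** Let $P_\nu$ be the Legendre polynomials and put $y_\nu(t)=P_\nu(\sin t)$. We claim that
$$\int_{-\pi/2}^{\pi/2}s_u(t)\,y_{2k+1}(t)\,dt=\rho_k(u).\tag{14}$$
For $k=0$ both sides equal $u\cot(\pi u)/(\frac14-u^2)$. Legendre's equation and the standard derivative recurrences give
$$y_{\nu+2}''+(\nu+2)^2y_{\nu+2}=P'_{\nu+1}(\sin t)=y_\nu''+(\nu+1)^2y_\nu.$$
Multiply by $s_u$ and integrate by parts twice. There are no boundary terms, since $y_{\nu+2}-y_\nu$ and its derivative vanish at $\pm\pi/2$. It follows that replacing $k$ by $k+1$ multiplies the integral in (14) by
$$\frac{(k+1)^2-u^2}{(k+\frac32)^2-u^2}=\frac{\rho_{k+1}(u)}{\rho_k(u)}.$$
This proves (14).

The last ratio is $1+O(k^{-3})$ times its value at $u=\frac14$, and $\rho_k(u)/\rho_k(\frac14)\to1$. Hence
$$\rho_k(u)-\rho_k(\tfrac14)=O(k^{-3}).$$

The function $(s_u-s_{1/4})/\cos t$ is a bounded odd function of $\sin t\in(-1,1)$. By (14), its Legendre expansion is
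$$\frac{s_u(t)-s_{1/4}(t)}{\cos t}=\sum_{k\ge0}\big(2k+\tfrac32\big)\big(\rho_k(u)-\rho_k(\tfrac14)\big)y_{2k+1}(t).$$
The series converges uniformly because $|y_\nu|\le1$. Integrating against $s_v$ over $[0,\pi/2]$ gives, for all $u,v\in(0,\frac14]$,
$$\sum_k\big(k+\tfrac34\big)\big(\rho_k(u)-\rho_k(\tfrac14)\big)\rho_k(v)=\int_0^{\pi/2}\frac{(s_u-s_{1/4})s_v}{\cos t}\,dt.$$
Add the same identity with $(u,v)$ replaced by $(v,\frac14)$. Since $s_{1/4}^2=1-\cos t$, we obtain
$$\Sigma_-=J[s_{1/4}^2]-J[s_us_v]=\frac\pi2-J[s_us_v].$$
Finally, apply Lemma 4 with $\eta=\pi/2$ to $2\sin at\sin bt=\cos(a-b)t-\cos(a+b)t$. This gives
$$\frac\pi2-\Sigma_-=\cot\pi u\cot\pi v\,\big(\Lambda(a+b)-\Lambda(a-b)\big)-\Lambda(a+b)-\Lambda(a-b).$$
Substituting this in (13) proves (4). ∎

## 4. Proof of Theorem 2

By analyticity we may assume $0<x<1$. Write $c_n=c_n(x)$, $\Delta=m^2-x^2$ and $\theta=\pi/6$. Put
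$$S(x)=\sum_{k\ge0}S_kx^{2k}=\sum_{l\ge1}\frac{\sin(l\pi/3)}{l^2-x^2},\qquad \tilde S(x)=\sum_{k\ge0}\tilde S_kx^{2k}=\sum_{l\ge1}\frac{\sin(2l\pi/3)}{l^2-x^2},$$
$$C(x)=\sum_{k\ge1}C_kx^{2k}=\sum_{l\ge1}\frac{x^2\cos(l\pi/3)}{l(l^2-x^2)}.$$

**Proposition 5.** We have
$$\sum_n\frac{c_nH_m}m=\frac{2B(x)+2B(x/3)}x-2\mathbf c\,\tilde S(x)-\mathbf s\,\big(Z(x)+Z(x/3)\big),\tag{15}$$
$$\sum_n\frac{c_n}{m^2}=\mathbf c\,S(x/2)-2\mathbf s\,C(x/2),\tag{16}$$
$$\sum_n\frac{c_n}\Delta=\mathbf c\,S(x)+\mathbf s\,C(x),\tag{17}$$
$$x^2\sum_n\frac{c_n}{\Delta^2}=\frac{\pi Z(x)}{16\cos(\pi x/2)}+\frac38\Big[\mathbf c\,xS'(x)+\mathbf s\,\big(xC'(x)-C(x)\big)\Big].\tag{18}$$

Formula (17) and the integrals (20) below appear in Shalev [10]. We include their proofs because the same computation is needed for (18).

*Proof.* By (8) and the substitution $y=2\sin t$, every integrable function $F$ on $(0,1)$ satisfies
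$$\sum_nc_n\int_0^1y^{m-1}F(y)\,dy=2\int_0^\theta F(2\sin t)\cos xt\,dt.\tag{19}$$

*Proof of (15).* Take $F(y)=-\log(1-y)$, for which the integral on the left of (19) is $H_m/m$. Since $1-2\sin t=2\sin\frac{\theta-t}2\cdot2\cos\frac{\theta+t}2$, we have, with convergence in $L^2$,
$$-\log(1-2\sin t)=\sum_{l\ge1}\frac{\cos l(\theta-t)+(-1)^l\cos l(\theta+t)}l.$$
Termwise integration gives
$$\sum_n\frac{c_nH_m}m=2\sum_j\frac{2\sin(j\pi/6)}{j^2-x^2}-2\mathbf c\sum_{l\ge1}\frac{\sin(2l\pi/3)}{l^2-x^2}-\mathbf s\sum_{l\ge1}\frac{x^2\big(2+2\cos(2l\pi/3)\big)}{l(l^2-x^2)}.$$
Here $2\sin(j\pi/6)=\chi(j)+3\chi(j/3)$, where $\chi(j/3)=0$ if $3\nmid j$. Also $2+2\cos(2l\pi/3)$ equals $4$ if $3\mid l$ and $1$ otherwise. This gives (15).

*Proof of (16).* Take $F(y)=-\log y$ and use $-\log(2\sin t)=\sum_{l\ge1}\cos(2lt)/l$. Then
$$\sum_n\frac{c_n}{m^2}=2\sum_{l\ge1}\frac{2l\,\mathbf c\sin(l\pi/3)-x^2\mathbf s\cos(l\pi/3)}{l(4l^2-x^2)},$$
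which is (16).

*Proof of (17).* For $-1<x<1$ put
$$V(x)=2\int_0^\theta(2\sin t)^x\cos xt\,dt,\qquad T(x)=2\int_0^\theta t\,(2\sin t)^x\sin xt\,dt.$$
Taking $F(y)=y^x$ and $F(y)=-y^x\log y$ in (19) gives
$$\sum_n\frac{c_n}{m+x}=V(x),\qquad \sum_n\frac{c_n}{(m+x)^2}=-V'(x)-T(x).$$

Let $\omega=e^{i\pi/3}$ and substitute $w=1-e^{-2it}=2\sin t\;e^{i(\pi/2-t)}$. Then $w$ runs from $0$ to $\omega$, and $2it=-\log(1-w)$. Move the path to the segment $[0,\omega]$ and integrate termwise, using Abel's theorem at the endpoint. This gives
$$\begin{aligned}2i\int_0^\theta(2\sin t)^xe^{-ixt}dt&=e^{-ix\theta}\sum_{l\ge1}\frac{\omega^l}{l+x},\\ -4\int_0^\theta t\,(2\sin t)^xe^{-ixt}dt&=e^{-ix\theta}\sum_{l\ge1}\frac{H_{l-1}\omega^l}{l+x}.\end{aligned}\tag{20}$$
The imaginary parts of the left sides are $V(x)$ and $2T(x)$.

Write $\langle z\rangle=\operatorname{Im}(e^{-ix\theta}z)$, and define sums over nonzero integers by
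$$\Pi(x)=\sum_{l\ne0}\frac{\operatorname{sgn}(l)\,\omega^l}{l+x},\qquad U(x)=\sum_{l\ne0}\frac{H_{|l|-1}\,\omega^l}{l+x}.$$
Using (20) at $x$ and at $-x$ gives
$$V(x)-V(-x)=\langle\Pi\rangle,\qquad T(x)+T(-x)=\tfrac12\langle U\rangle.$$
Since $\sum_{l\ge1}\cos(l\pi/3)/l=0$, we also have
$$\Pi=2C(x)-2ixS(x)=-x\sum_{l\ne0}\frac{\omega^l}{|l|(l+x)}.\tag{21}$$
As $c_n$ is even in $x$,
$$-2x\sum_n\frac{c_n}\Delta=V(x)-V(-x)=\langle\Pi\rangle.\tag{22}$$
Formulas (21) and (22) prove (17).

*Proof of (18).* Differentiating $V(x)-V(-x)=\langle\Pi\rangle$ gives $V'(x)+V'(-x)=\langle\Pi'-i\theta\Pi\rangle$. Therefore
$$\sum_nc_n\Big(\frac2\Delta+\frac{4x^2}{\Delta^2}\Big)=\sum_nc_n\Big(\frac1{(m+x)^2}+\frac1{(m-x)^2}\Big)=\big\langle i\theta\Pi-\tfrac12U-\Pi'\big\rangle.\tag{23}$$

We eliminate $U$ by an instance of the parity principle for double polylogarithms (cf. [8]), which we prove directly. Multiply the two $L^2(0,2\pi)$ Fourier series
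$$i(\pi-\varphi)=\sum_{l\ne0}\frac{e^{il\varphi}}l\qquad\text{and}\qquad\sum_{l\ne0}\frac{\operatorname{sgn}(l)\,e^{il\varphi}}{l+x}.$$
The $l$-th Fourier coefficient of the product is
$$\frac1{l+x}\lim_{K\to\infty}\sum_{\substack{|\nu|\le K\\ \nu\ne0,l}}\operatorname{sgn}(\nu)\Big(\frac1{l-\nu}+\frac1{\nu+x}\Big).$$
For $l\ne0$, the two parts of the inner sum are
$$2H_{|l|-1}+\frac1{|l|}-2H_K+o(1)\qquad\text{and}\qquad 2H_K+2Z(x)-\frac{\operatorname{sgn}l}{l+x}+o(1).$$
So for $l\ne0$ the coefficient is
$$\frac{2H_{|l|-1}+2Z(x)}{l+x}+\frac x{|l|(l+x)^2}.$$
The same computation gives $2Z(x)/x$ for $l=0$.

At $\varphi=\pi/3$ the product is continuous, and its Fourier series converges by Dirichlet's test. By Fejér's theorem the two agree there. Using (21) and the classical expansion
$$\sum_{l\in\mathbb Z}\frac{e^{il\varphi}}{l+x}=\frac{\pi e^{ix(\pi-\varphi)}}{\sin\pi x}\qquad(0<\varphi<2\pi),$$
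we obtain
$$4i\theta\,\Pi=2U+\frac{2\pi Z(x)e^{2\pi ix/3}}{\sin\pi x}+x(\Pi/x)'.$$
Hence the right side of (23) equals
$$\frac{\pi Z(x)}{4\cos(\pi x/2)}+\Big\langle\frac x4(\Pi/x)'-\Pi'\Big\rangle.$$
By (22), $2\sum_nc_n/\Delta=-\langle\Pi/x\rangle$. Subtracting this and using $\Pi'-\Pi/x=x(\Pi/x)'$ gives
$$4x^2\sum_n\frac{c_n}{\Delta^2}=\frac{\pi Z(x)}{4\cos(\pi x/2)}-\frac{3x}4\big\langle(\Pi/x)'\big\rangle.$$
By (21), $\langle(\Pi/x)'\rangle=-2\mathbf c\,S'(x)-2x\,\mathbf s\,(C(x)/x)'$. This proves (18). ∎

**Completion of the proof of Theorem 2.** Since $x^2/(m^2\Delta)=1/\Delta-1/m^2$, formula (7) is (17) minus (16).

Next put $a=x$ in (5) and let $b\to0$. Then $w_n^+=c_n$, $\mathcal H_n^+=H_m$ and $\Theta=0$. Since $3m^2+x^2=3\Delta+4x^2$, we obtain
$$\sum_nc_n\Big(\frac{3H_m}m+\frac{4x^2H_m}{m\Delta}+\frac4\Delta+\frac{16x^2}{\Delta^2}\Big)=8B'(x).$$
Inserting (15), (17) and (18) gives
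$$\begin{aligned}\sum_n\frac{x^2c_nH_m}{m\Delta}={}&2B'(x)-\frac{3\big(B(x)+B(x/3)\big)}{2x}+\mathbf c\,\Big(\tfrac32\tilde S(x)-S(x)-\tfrac32xS'(x)\Big)\\&+\mathbf s\,\Big(\tfrac34Z(x)+\tfrac34Z(x/3)+\tfrac12C(x)-\tfrac32xC'(x)\Big)-\frac{\pi Z(x)}{4\cos(\pi x/2)}.\end{aligned}$$
Expand $B,S,\tilde S,Z,C$ in powers of $x$. The terms with $k=0$ vanish, because $2-\frac32-\frac12=0$ and $S_0=\frac32\tilde S_0$. The remaining terms are exactly those of (6). ∎

## References

1. K. C. Au, *Multiple zeta values, WZ-pairs and infinite sums computations*, arXiv:2212.02986.
2. D. M. Bradley, *Hypergeometric functions related to series acceleration formulas*, Contemp. Math. 457 (2008).
3. J. M. Campbell, *On two conjectures due to Sun*, Online J. Anal. Comb. 18 (2023).
4. S. Charlton, H. Gangl, L. Lai, C. Xu and J. Zhao, *On two conjectures of Sun concerning Apéry-like series*, Forum Math. 35 (2023); arXiv:2210.14704.
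5. W. Chu and W. Zhang, *Accelerating Dougall's ${}_5F_4$-sum and infinite series involving π*, Math. Comp. 83 (2014).
6. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
7. D. Leshchiner, *Some new identities for ζ(k)*, J. Number Theory 13 (1981).
8. E. Panzer, *The parity theorem for multiple polylogarithms*, J. Number Theory 172 (2017).
9. T. Rivoal, *Simultaneous generation of Koecher and Almkvist–Granville's Apéry-like formulae*, Experiment. Math. 13 (2004).
10. N. Shalev, *Closed-form evaluations of log-sine integrals and Apéry-like sums in terms of polylogarithms*, arXiv:2508.05770.
11. Z.-W. Sun, *New series for some special values of L-functions*, Nanjing Univ. J. Math. Biquarterly 32 (2015); arXiv:1010.4298.
12. Y. Zhou, *Sun's series via cyclotomic multiple zeta values*, SIGMA 19 (2023), 074.
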